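# A short proof of the Millot–Sire theorem on the fractional Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millot and Sire proved that bounded-energy solutions of $(-\Delta)^{1/2}v=\varepsilon^{-1}(1-|v|^2)v$ subconverge to a $1/2$-harmonic map, smoothly away from a rectifiable set that carries the defect measure. We give a short proof of their full theorem, using only textbook linear theory and measure theory.

## 1. The theorem and earlier work

Let $n\ge1$ and $m\ge2$. Let $\omega\subset\mathbb R^n$ be a smooth bounded open set, and let $g:\mathbb R^n\to\mathbb R^m$ be smooth with $|g|=1$ on $\omega^c$. Put $\gamma=\Gamma(\frac{n+1}2)\pi^{-(n+1)/2}$ and $\delta f(x,y)=f(x)-f(y)$. Define
$$\Lambda f(x)=\gamma\ \mathrm{p.v.}\!\int_{\mathbb R^n}\frac{\delta f(x,y)}{|x-y|^{n+1}}\,dy,\qquad Q(f_1,f_2)(x)=\frac\gamma2\int_{\mathbb R^n}\frac{\delta f_1\cdot\delta f_2}{|x-y|^{n+1}}\,dy,$$
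and $Q(f)=Q(f,f)$. Thus $\Lambda=(-\Delta)^{1/2}$.

Let $\kappa$ be the measure $\frac\gamma2|x-y|^{-n-1}dx\,dy$ on $\mathbb R^{2n}\setminus(\omega^c\times\omega^c)$, and set
$$\langle\Lambda v,\varphi\rangle=\int\delta v\cdot\delta\varphi\,d\kappa,\qquad \mathcal E(v)=\frac12\int|\delta v|^2d\kappa,\qquad \mathcal E_\varepsilon(v)=\mathcal E(v)+\int_\omega\frac{(1-|v|^2)^2}{4\varepsilon}.$$
Then $\mathcal E(v)=\frac12\int_\omega e(v)$, where
$$e(v)(x)=Q(v)(x)+\frac\gamma2\int_{\omega^c}\frac{|v(x)-v(y)|^2}{|x-y|^{n+1}}\,dy .$$

Let $H^{1/2}_{00}$ be the space of functions in $H^{1/2}(\mathbb R^n)$ that vanish outside $\omega$. As in [MS], weak solutions are tested against $H^{1/2}_{00}\cap L^4$. A map $v\in g+H^{1/2}_{00}$ with $|v|=1$ a.e. is *weakly $1/2$-harmonic* in $\omega$ if $\frac d{ds}\big|_{s=0}\mathcal E\big(\frac{v+s\varphi}{|v+s\varphi|}\big)=0$ for all $\varphi\in H^{1/2}_{00}\cap L^\infty$ with compact support in $\omega$.

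**Theorem** ([MS, Theorem 1.1]). *Let $\varepsilon_k\downarrow0$, and let $v_k\in(g+H^{1/2}_{00})\cap L^4(\omega)$ be weak solutions of*
$$\Lambda v_k=\varepsilon_k^{-1}(1-|v_k|^2)v_k\quad\text{in }\omega$$
*with $\sup_k\mathcal E_{\varepsilon_k}(v_k)<\infty$. Along a subsequence, $v_k-v_*\rightharpoonup0$ in $H^{1/2}_{00}$, where $v_*\in g+H^{1/2}_{00}$ is weakly $1/2$-harmonic into $\mathbb S^{m-1}$ in $\omega$.*

*Moreover, there are a finite nonnegative Radon measure $\mu$ on $\omega$, a relatively closed, countably $\mathcal H^{n-1}$-rectifiable set $\Sigma\subset\omega$ with $\mathcal H^{n-1}(\Sigma)<\infty$, and a Borel function $\theta:\Sigma\to(0,\infty)$ such that:*

(i) *$e(v_k)\,dx\overset*\rightharpoonup e(v_*)\,dx+\mu$ as Radon measures on $\omega$;*

(ii) *$\varepsilon_k^{-1}(1-|v_k|^2)^2\to0$ in $L^1_{\rm loc}(\omega)$;*

(iii) *$\varepsilon_k^{-1}(1-|v_k|^2)\to Q(v_*)+\mu$ in $\mathcal D'(\omega)$;*

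(iv) *$\mu=\theta\,\mathcal H^{n-1}\llcorner\Sigma$;*

(v) *$v_*\in C^\infty(\omega\setminus\Sigma)$, and $v_k\to v_*$ in $C^\ell_{\rm loc}(\omega\setminus\Sigma)$ for every $\ell$;*

(vi) *if $n\ge2$, then for every $X\in C^1_c(\omega;\mathbb R^n)$, with flow $\phi_s$,*
$$\frac d{ds}\Big|_{s=0}\mathcal E(v_*\circ\phi_s)=\frac12\int_\Sigma\operatorname{div}_\Sigma X\,d\mu;$$

(vii) *if $n=1$, then $\Sigma$ is finite and $v_*\in C^\infty(\omega)$.*

### Earlier proofs

The only complete proof I know is the original one. Its regularity part uses a clearing-out lemma, a polar decomposition, a reflection, Robin barriers and nested inductions. Rectifiability comes from Preiss's theorem [P], and (vi) from generalized varifolds. Statement (vii) is deduced from the regularity theory of free boundary harmonic maps [Sche].

Later work treats parts of the argument. Hyder, Segatti, Sire and Wang [HSSW] prove small-energy and uniform $C^{1,\alpha}$ estimates for a parabolic version. The simplest small-energy gradient estimate I know is that of Badran and Cozzi [BC], which is also parabolic and covers all fractional orders. After a clearing-out lemma, they bound $(1-|v|^2)/\varepsilon$ using the nonlocal equation for $|v|^2$ and barriers. They then apply Bochner and Harnack inequalities.

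Regularity of $1/2$-harmonic maps on the line is due to Da Lio and Rivière [DR], who use commutator estimates. Later proofs use Wente's inequality [LP] or a fractional div–curl lemma [MaS].

### What is new

The statement is unchanged. The proof is simplified in three ways.

1. **One estimate gives all the uniform regularity.** We use the same equation for $|v|^2$ as [BC], but write it with the constant-coefficient operator $1+\frac\varepsilon2\Lambda$. The inverse of this operator does not increase any Hölder norm. Hence a Lipschitz bound gives uniform bounds of all orders (Proposition 2), and the small-energy estimate follows by rescaling. No separate clearing-out lemma, polar decomposition, barrier, Bochner inequality or Harnack inequality is needed.

2. **One blow-up gives (ii), (iv) and the defect term in (vi)** (Lemma 5). It adapts the method of Allard [A] and Ambrosio–Soner [AS] to the boundary. Preiss's theorem is not used.

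3. **One explicit subharmonic function gives (vii)** (Section 6). No compensation estimate or regularity theorem for harmonic maps is used.

No result of [MS], or of the later papers just discussed, is assumed. Other borrowed ideas are credited where they occur.

## 2. Standard tools

Points of $\mathbb R^{n+1}$ are written $z=(x,t)$, and $\mathbb R^n=\{t=0\}$. We write $B_r$, $B_r^+$ and $D_r$ for open balls in $\mathbb R^{n+1}$, upper half-balls, and open balls in $\mathbb R^n$. For open $U\subset\mathbb R^n$, "bounded in $C^{\ell,1-}(U)$" means bounded in $C^{\ell,\alpha}_{\rm loc}(U)$ for every $\alpha\in(0,1)$.

**(T1) Harmonic extension.** Let $f^e$ be the Poisson integral of $f$, so that $|f^e|\le\sup|f|$. Suppose a family of functions is bounded in $L^\infty(\mathbb R^n)$ and in $C^\infty_{\rm loc}(U)$. Then the extensions are bounded in $C^\infty_{\rm loc}(\mathbb R^{n+1}_+\cup U)$, and $-\partial_tf^e=\Lambda f$ on $U$.

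If $w\in H^{1/2}_{00}$, then $w^e$ minimizes the Dirichlet integral among extensions of $w$, and $\frac12\int|\nabla w^e|^2=\mathcal E(w)$. Writing $v=g+w$, we obtain
$$\int\nabla v^e\cdot\nabla\Phi=\langle\Lambda v,\varphi\rangle,\qquad \frac12\int|\nabla\Phi|^2\ge\mathcal E(\varphi).\tag{1}$$
Here $v\in g+H^{1/2}_{00}$, and $\Phi\in H^1(\mathbb R^{n+1}_+)$ has trace $\varphi$ and compact support in $\mathbb R^{n+1}_+\cup\omega$.

**(T2) Schauder estimates.** Let $f$ range over a bounded subset of $L^\infty(\mathbb R^n)$, with $\Lambda f$ understood in $\mathcal D'(U)$.

- If $\Lambda f$ is bounded in $L^\infty_{\rm loc}(U)$, then $f$ is bounded in $C^{0,1-}(U)$.
- If $\Lambda f$ is bounded in $C^{\ell,1-}(U)$, then $f$ is bounded in $C^{\ell+1,1-}(U)$.

These are the classical boundary $W^{2,p}$ and Schauder estimates [GT], applied as in [CSM] to $\int_0^tf^e(x,s)\,ds$. That function vanishes on $U$ and has Laplacian $-\Lambda f(x)$.

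**(T3) Measure theory.** We use the Lebesgue–Besicovitch differentiation theorem and two facts about a Radon measure $\nu$.

(a) If $\limsup_{r\to0}r^{-d}\nu(B_r(x))\ge\eta>0$ on a Borel set $E$, then $\mathcal H^d(E)\le C_d\,\eta^{-1}\nu(E)$ [AFP, Theorem 2.56].

(b) Suppose that, for $\nu$-a.e. $x$, the measures $r^{-d}\nu(x+r\,\cdot)$ converge weakly\* as $r\to0$ to $\theta(x)\mathcal H^d\llcorner V_x$, where $V_x$ is a $d$-plane and $0<\theta(x)<\infty$. Then the set $E$ of these points is countably $\mathcal H^d$-rectifiable, $\nu=\theta\mathcal H^d\llcorner E$, and $V_x=T_xE$ a.e. [Si, Theorem 11.8], [AFP, Theorem 2.83].

## 3. A Lipschitz bound controls all derivatives

A *solution in $U$*, with parameter $\varepsilon>0$, is a measurable map $v:\mathbb R^n\to\mathbb R^m$ with $|v|\le1$ such that
$$\Lambda v=\lambda v\ \text{ in }\mathcal D'(U),\qquad\text{where}\quad h=1-|v|^2,\quad\lambda=h/\varepsilon .$$
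By iterating (T2), every solution is smooth in $U$. We need bounds that do not depend on $\varepsilon$.

**Lemma 1.** *If $f_1,f_2$ are bounded in $L^\infty(\mathbb R^n)$ and in $C^{\ell,1-}(U)$, then $Q(f_1,f_2)$ is bounded in $C^{\ell,1-}(U)$.*

*Proof.* Fix $U'\Subset U$. Take a smooth radial cutoff $\chi$, equal to $1$ near $0$, with $\overline{U'}+\operatorname{supp}\chi\subset U$. All derivatives of $K=(1-\chi)|y|^{-n-1}$ are integrable. Up to the factor $\gamma/2$, this part of the kernel contributes
$$K*(f_1f_2)-f_1\,K*f_2-f_2\,K*f_1+f_1f_2\int K,$$
which satisfies the required bounds. The remaining part is
$$I(x)=\int\tau_yf_1(x)\,\tau_yf_2(x)\,\frac{\chi(y)}{|y|^{n+1}}\,dy,\qquad\tau_yf(x)=f(x+y)-f(x).$$
Let $\frac12<\alpha<1$, $x,x'\in U'$ and $d=|x-x'|$. For $y\in\operatorname{supp}\chi$,
$$|\tau_yf_i(x)|\le C|y|^\alpha,\qquad|\tau_yf_i(x)-\tau_yf_i(x')|\le C\min(|y|,d)^\alpha .$$
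Hence $|I|\le C$ and
$$|I(x)-I(x')|\le C\int_{\mathbb R^n}\frac{|y|^\alpha\min(|y|,d)^\alpha}{|y|^{n+1}}\,dy=C'd^{2\alpha-1}.$$
By Leibniz's rule, each derivative of $I$ of order at most $\ell$ is a sum of integrals of the same form. Since $2\alpha-1$ is arbitrary in $(0,1)$, the lemma follows. ∎

Estimates of this kind are used for the limit equation in [MPS, §6]. For the local Ginzburg–Landau equation, bootstrapping through an equation for the multiplier $\lambda$ goes back to [BBH].

**Proposition 2.** *Consider a family of solutions in $U$ whose gradients are bounded in $L^\infty_{\rm loc}(U)$. Suppose each member satisfies either $\varepsilon\ge1$, or $h\le\frac12$ in $U$. Then $v$ and $\lambda$ are bounded in $C^\ell_{\rm loc}(U)$ for every $\ell$.*

*Proof.* If $f\in C_c^\infty(\mathbb R^n)$ is scalar, then $f\Lambda f\ge0$ at a maximum point of $|f|$. Hence
$$\|f\|\le\|f+\tfrac\varepsilon2\Lambda f\|\tag{2}$$
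in the supremum norm. Since $\Lambda$ commutes with derivatives and finite differences, (2) also holds in every $C^{\ell,\alpha}(\mathbb R^n)$.

The product rule $\Lambda(f_1f_2)=f_1\Lambda f_2+f_2\Lambda f_1-2Q(f_1,f_2)$, applied to $|v|^2$, gives
$$(1-h)\lambda+\tfrac12\Lambda h=Q(v)\quad\text{in }U.$$
Fix $\zeta\in C_c^\infty(U;[0,1])$. Since $h=\varepsilon\lambda$, a second use of the product rule gives
$$(1+\tfrac\varepsilon2\Lambda)(\zeta\lambda)=\zeta h\lambda+F\quad\text{on }\mathbb R^n,$$
where
$$F=\zeta Q(v)+\tfrac12h\Lambda\zeta-Q(\zeta,h)\ \text{ in }U,\qquad F(x)=-\frac\gamma2\int\frac{(\zeta h)(y)}{|x-y|^{n+1}}\,dy\ \text{ off }\operatorname{supp}\zeta .$$
Neither expression contains $\varepsilon$. Use the first, with Lemma 1, near $\operatorname{supp}\zeta$, and use the second elsewhere. We see that if $v$ is bounded in $C^{\ell,1-}(U)$, then $F$ is bounded in $C^{\ell,\alpha}(\mathbb R^n)$ for every $\alpha<1$. In that case (2) yields
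$$\|\zeta\lambda\|\le\|\zeta h\lambda\|+C\qquad\text{in }L^\infty(\mathbb R^n)\text{ and in }C^{\ell,\alpha}(\mathbb R^n).\tag{3}$$

By hypothesis, (3) holds for $\ell=0$. Either alternative in the statement gives $0\le h\lambda\le\frac12\lambda+1$. So the $L^\infty$ form of (3) bounds $\lambda$ locally.

Now suppose that $v$ is bounded in $C^{\ell,1-}(U)$ and, if $\ell\ge1$, that $\lambda$ is bounded in $C^{\ell-1,1-}(U)$. Because $h\lambda=h^2/\varepsilon$, we have
$$\delta(h\lambda)(x,y)=(\lambda(x)+\lambda(y))\,\delta h(x,y),\qquad\nabla(h\lambda)=2\lambda\nabla h .$$
The first identity if $\ell=0$, and the second if $\ell\ge1$, shows that $h\lambda$ is bounded in $C^{\ell,1-}(U)$. By (3), so is $\lambda$. Then (T2), applied to $\Lambda v=\lambda v$, bounds $v$ in $C^{\ell+1,1-}(U)$. This closes the induction. ∎

## 4. Monotonicity, small energy and rectifiability

Let $M$ be a nonnegative Radon measure on $\mathbb R^{n+1}_+\cup U$. Let $S=AM$, where $A$ is a Borel field of symmetric $(n+1)\times(n+1)$ matrices. Call $(M,S)$ a *stationary pair* if
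$$-I\le A\le I,\qquad\operatorname{tr}A\ge n-1,\qquad\int A:\nabla Y\,dM=0\tag{4}$$
for all $Y\in C_c^1(\mathbb R^{n+1}_+\cup U;\mathbb R^{n+1})$ with $Y_{n+1}=0$ on $U$. These conditions are linear inequalities and identities in the measures $M$ and $S$, so they pass to weak\* limits.

Let $v$ be a solution in $U$. Put $u=v^e$, $W=h^2/(2\varepsilon)$ and
$$T(u)_{ij}=|\nabla u|^2\delta_{ij}-2\,\partial_iu\cdot\partial_ju .$$
Write $dz$ for Lebesgue measure on $\mathbb R^{n+1}_+$ and $dx$ for Lebesgue measure on $U$. Set
$$M_v=|\nabla u|^2dz+W\,dx,\qquad S_v=T(u)\,dz+\operatorname{diag}(1,\dots,1,0)\,W\,dx .$$

This is a stationary pair. The matrix bounds are immediate, and
$$\operatorname{tr}S_v-(n-1)M_v=W\,dx.\tag{5}$$
Also $\operatorname{div}T(u)=0$ because $u$ is harmonic, and $-\partial_tu=\lambda v$ on $U$. The divergence theorem therefore gives
$$\int T(u):\nabla Y\,dz=-2\int_U\lambda\,v\cdot\partial_Yv=\int_U\partial_YW=-\int_UW\operatorname{div}_xY .$$

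**Lemma 3.** *For a stationary pair and $x\in U$, the ratio $r^{1-n}M(B_r(x))$ is nondecreasing for $0<r<\operatorname{dist}(x,\partial U)$. In particular, its limit $\Theta(x)$ as $r\to0$ is a finite Borel function.*

*Proof.* Take $x=0$. Let $\chi$ be smooth, nonincreasing, constant near $0$, and zero on $[1,\infty)$. Using $Y=\chi(|z|/r)z$ in (4), we get
$$0\ge\int\Big[(n-1)\chi\big(\tfrac{|z|}r\big)+\tfrac{|z|}r\chi'\big(\tfrac{|z|}r\big)\Big]dM=-r^n\frac d{dr}\Big[r^{1-n}\int\chi\big(\tfrac{|z|}r\big)\,dM\Big].$$
Integrate in $r$ and let $\chi\uparrow\mathbf 1_{[0,1)}$. ∎

**Lemma 4.** *There is $\eta=\eta(n,m)>0$ such that every solution in $D_r(x_0)$ with $M_v(B_r(x_0))\le\eta r^{n-1}$ satisfies $|\nabla v|\le8/r$ in $D_{r/4}(x_0)$.*

*Proof.* We use Schoen's choice of a point [Scho]. By scaling, take $x_0=0$ and $r=2$. If the lemma fails, there are solutions $v_j$ in $D_2$, with parameters $\varepsilon_j$, such that
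$$M_{v_j}(B_2)\to0,\qquad\max_{|x|\le1}(1-|x|)|\nabla v_j(x)|>2 .$$
Let $x_j$ attain the maximum, and put $L_j=|\nabla v_j(x_j)|$. Then $1/L_j<(1-|x_j|)/2$. Hence $w_j(x)=v_j(x_j+x/L_j)$ is a solution in $D_1$ with parameter $L_j\varepsilon_j$, and
$$|\nabla w_j(0)|=1,\qquad|\nabla w_j|\le2\ \text{ in }D_1 .$$
By Lemma 3,
$$M_{w_j}(B_1)=L_j^{n-1}M_{v_j}(B_{1/L_j}(x_j))\le M_{v_j}(B_1(x_j))\to0 .$$

Along the indices with $L_j\varepsilon_j<1$, the $4$-Lipschitz functions $1-|w_j|^2$ tend to $0$ in $L^2(D_1)$, hence uniformly. So Proposition 2 applies to all $w_j$ with $j$ large, and a subsequence converges in $C^1_{\rm loc}(D_1)$. Since $\int_{B_1^+}|\nabla w_j^e|^2\to0$, the Poincaré and trace inequalities show that the limit is constant. This contradicts $|\nabla w_j(0)|=1$. ∎

Let $b$ be the volume of the unit ball of $\mathbb R^{n-1}$, with $b=1$ if $n=1$.

**Lemma 5.** *For a stationary pair, the set $\Sigma=\{x\in U:\Theta(x)\ge\eta\}$ is countably $\mathcal H^{n-1}$-rectifiable, and*
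$$M\llcorner\Sigma=b^{-1}\Theta\,\mathcal H^{n-1}\llcorner\Sigma .$$
*For $M$-a.e. $x\in\Sigma$, the matrix $A(x)$ is the orthogonal projection onto $T_x\Sigma$. If $n=1$, this means $A(x)=0$.*

*Proof.* By the differentiation theorem, $M$-a.e. $x\in\Sigma$ satisfies
$$r^{1-n}\int_{B_r(x)}\big(|A-A(x)|+\mathbf 1_{\Sigma^c}\big)\,dM\to0\qquad(r\to0).\tag{6}$$
Fix such a point, and write $A_0=A(x)$ and $\Theta=\Theta(x)$. The measures $M_r=r^{1-n}M(x+r\,\cdot)$ are locally bounded as $r\to0$. Let $\nu$ be any subsequential limit. By the definition of $\Theta$,
$$\nu(B_R)=\Theta R^{n-1}\qquad\text{for all }R>0.\tag{7}$$
By (6) and (4), $\nu$ is supported in $\mathbb R^n$, and $\int A_0:\nabla Y\,d\nu=0$ for every compactly supported $C^1$ field $Y$ tangent to $\mathbb R^n$.

Let $\varphi\in C_c^\infty(\mathbb R^{n+1})$. The fields $Y=t\varphi\,e_j$, $j\le n+1$, show that $A_0e_{n+1}=0$. The fields $Y=\varphi\,e_j$, $j\le n$, give $\int A_0e_j\cdot\nabla\varphi\,d\nu=0$. So $\nu$ is invariant under translations along $V=\operatorname{range}A_0\subset\mathbb R^n$.

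For large $R$, the ball $B_R$ contains at least $cR^{\dim V}$ disjoint translates of $B_1$ along $V$. Hence (7) forces $\dim V\le n-1$. On the other hand, the eigenvalues of $A_0$ are at most $1$ and their sum is at least $n-1$. Therefore $\dim V=n-1$, and $A_0$ is the orthogonal projection onto $V$.

By invariance, $\nu=(\mathcal H^{n-1}\llcorner V)\otimes\sigma$ for a measure $\sigma$ on $V^\perp$. Now (7) reads
$$\Theta=b\int_{|y|<R}\big(1-|y|^2/R^2\big)^{(n-1)/2}\,d\sigma(y).$$
Letting $R\to0$ and $R\to\infty$ gives $\sigma(\{0\})=\sigma(V^\perp)=\Theta/b$. Thus $\nu=b^{-1}\Theta\,\mathcal H^{n-1}\llcorner V$.

This limit does not depend on the subsequence, so $M_r$ converges to it. By (6), so do the rescalings of $M\llcorner\Sigma$. For $n\ge2$ the lemma follows from (T3)(b), because $M$-null subsets of $\Sigma$ are $\mathcal H^{n-1}$-null by (T3)(a). For $n=1$ we have $V=\{0\}$ and $\Theta(x)=M(\{x\})$, and the conclusion is immediate. ∎

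## 5. Convergence and statements (i)–(vi)

### Step 1. Compactness

The map $N(p)=(1-1/|p|)_+\,p$, with $N(0)=0$, is $1$-Lipschitz. It is also monotone, being the gradient of the convex function $\frac12(|p|-1)_+^2$. Since $|g|=1$ outside $\omega$, we have $N(v_k)\in H^{1/2}_{00}\cap L^4$. Testing the equation gives
$$0\le\langle\Lambda v_k,N(v_k)\rangle=\varepsilon_k^{-1}\int_\omega(1-|v_k|^2)\,|v_k|\,(|v_k|-1)_+ .$$
Hence $|v_k|\le1$, and $v_k$ is a solution in $\omega$ in the sense of Section 3. We write $h_k,\lambda_k,W_k,u_k$ for the associated quantities.

The sequence $v_k-g$ is bounded in $H^{1/2}_{00}$. Along a subsequence it converges weakly in that space and almost everywhere, to $v_*-g$ say. Thus $\delta v_k\rightharpoonup\delta v_*$ in $L^2(\kappa)$. Since $\int_\omega h_k^2\le C\varepsilon_k$, we have $|v_*|=1$ a.e. in $\mathbb R^n$.

By (T1), $u_k\to u_*:=v_*^e$ weakly in $H^1(B_R^+)$ and strongly in $L^2(B_R^+)$ for every $R$. The convergence is locally smooth in $\mathbb R^{n+1}_+$, since the $u_k$ are bounded and harmonic.

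### Step 2. The limit equation

We use the conservation law of Chen and Shatah [C, Sh]; see [MaS] for its nonlocal form. Let $\psi\in H^{1/2}_{00}\cap L^\infty$ be scalar, and let $v$ be $v_k$ or $v_*$. The identity $\delta(\psi v^j)=\psi(x)\,\delta v^j+v^j(y)\,\delta\psi$ shows that $\psi v^j\in H^{1/2}_{00}$ and that
$$\langle\Lambda v^i,\psi v^j\rangle=\int_\omega\psi\,Q(v^i,v^j)+R^{ij}(v),\qquad R^{ij}(v)=\int\delta v^i\;v^j(y)\,\delta\psi\,d\kappa.\tag{8}$$
By dominated convergence, $v_k^j(y)\,\delta\psi\to v_*^j(y)\,\delta\psi$ strongly in $L^2(\kappa)$. Therefore $R^{ij}(v_k)\to R^{ij}(v_*)$.

For $v=v_k$, the left side of (8) equals $\int\lambda_k\psi v_k^iv_k^j$, which is symmetric in $i,j$. So $R^{ij}(v_k)$ is symmetric, and hence so is $R^{ij}(v_*)$. That is,
$$\langle\Lambda v_*^i,\psi v_*^j\rangle=\langle\Lambda v_*^j,\psi v_*^i\rangle.\tag{9}$$
Next, $|v_*|=1$ gives $\delta v_*\cdot v_*(y)=-\frac12|\delta v_*|^2$. Exchanging $x$ and $y$ shows that
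$$\sum_iR^{ii}(v_*)=-\frac12\int|\delta v_*|^2\,\delta\psi\,d\kappa=0.\tag{10}$$

Let $\varphi\in H^{1/2}_{00}\cap L^\infty$ be vector-valued. Take $\psi=\varphi^iv_*^j$ in (9) and sum over $i,j$. With (8) and (10), this gives
$$\langle\Lambda v_*,\varphi\rangle=\langle\Lambda v_*,(\varphi\cdot v_*)v_*\rangle=\int_\omega Q(v_*)\,v_*\cdot\varphi.\tag{11}$$
By Taylor's formula,
$$\frac{v_*+s\varphi}{|v_*+s\varphi|}=v_*+s\big(\varphi-(\varphi\cdot v_*)v_*\big)+s^2\rho_s(v_*,\varphi),$$
where the functions $\rho_s$ are uniformly Lipschitz on the range of $(v_*,\varphi)$ for small $s$. So the first equality in (11) says that $v_*$ is weakly $1/2$-harmonic.

### Step 3. Proof of (ii), (iv) and (v)

The masses $M_{v_k}(B_R)$ are bounded for each $R$. Along a further subsequence, $(M_{v_k},S_{v_k})$ converges weakly\* on $\mathbb R^{n+1}_+\cup\omega$ to a stationary pair $(M,S)$, and $M(B_R)<\infty$ for each $R$. Define
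$$\Sigma=\{x\in\omega:\Theta(x)\ge\eta\},\qquad\mu=M\llcorner\Sigma,\qquad\theta=\Theta/b .$$
The measure $\mu$ is finite. Lemma 5 gives (iv) and the rectifiability of $\Sigma$. Since $\theta\ge\eta/b$ on $\Sigma$, it also gives $\mathcal H^{n-1}(\Sigma)<\infty$.

Let $x\in\omega\setminus\Sigma$. Choose $r<\operatorname{dist}(x,\partial\omega)$ with $M(\overline{B_r(x)})<\eta r^{n-1}$. For large $k$, Lemma 4 gives $|\nabla v_k|\le8/r$ in $D_{r/4}(x)$. Since $h_k\to0$ in $L^2$, it follows that $h_k\to0$ uniformly there.

Proposition 2 now shows that, near $x$, $v_k\to v_*$ smoothly and $W_k=\varepsilon_k\lambda_k^2/2\to0$ uniformly. By (T1), $u_k\to u_*$ smoothly up to the boundary near $x$. In particular $\Theta=0$ near $x$. Hence $\Sigma$ is relatively closed, and (v) holds.

This identifies $M$ and $S$ off $\Sigma$, and Lemma 5 identifies them on $\Sigma$. With $P_\Sigma(x)$ the orthogonal projection onto $T_x\Sigma$,
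$$M=|\nabla u_*|^2dz+\mu,\qquad S=T(u_*)\,dz+P_\Sigma\,\mu.\tag{12}$$
Thus $\operatorname{tr}S=(n-1)M$. By (5), $W_k\,dx\overset*\rightharpoonup0$, which is (ii).

### Step 4. Proof of (i) and (iii)

Let $\psi\in C_c^\infty(\omega)$, with an extension $\Psi\in C_c^\infty(\mathbb R^{n+1}_+\cup\omega)$. By (1),
$$\langle\Lambda v_k,\psi v_k\rangle=\int\Psi|\nabla u_k|^2+\sum_i\int\partial_i\Psi\;u_k\cdot\partial_iu_k .$$
By (12), (ii) and Step 1, this tends to $\langle\Lambda v_*,\psi v_*\rangle+\int\psi\,d\mu$. By (11), that limit equals $\int\psi\,Q(v_*)+\int\psi\,d\mu$.

We evaluate the left side in two other ways. The equation gives
$$\langle\Lambda v_k,\psi v_k\rangle=\int\psi\,\lambda_k|v_k|^2=\int\psi\,(\lambda_k-2W_k),$$
so (iii) follows from (ii). Identities (8) and (10) give
$$\langle\Lambda v_k,\psi v_k\rangle=\int\psi\,Q(v_k)+o(1).$$
Also $e(v_k)-Q(v_k)\to e(v_*)-Q(v_*)$ in $L^1_{\rm loc}(\omega)$, by dominated convergence. Since the masses $\int_\omega e(v_k)$ are bounded, (i) follows.

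### Step 5. Proof of (vi)

We use the comparison argument of [MS]. Put $Y(x,t)=\chi(t)(X(x),0)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(0)=1$. Let $\Phi_s$ be the flow of $Y$. Choose $R$ with $\operatorname{supp}Y\subset B_R$, and set
$$D(s)=\frac12\int_{B_R^+}|\nabla(u_*\circ\Phi_s)|^2,\qquad E(s)=\mathcal E(v_*\circ\phi_s).$$
Both functions are differentiable at $0$, as one sees by changing variables so that $s$ appears only in the coefficients. For $E$, the $s$-derivative of the transformed kernel is bounded by $C|x-y|^{-n-1}$, because $X\in C_c^1$. For $D$, the computation gives $D'(0)=-\frac12\int T(u_*):\nabla Y$.

Apply (1) to $u_*\circ\Phi_s-u_*$, whose trace is $\varphi_s=v_*\circ\phi_s-v_*$. Expanding the squares, we obtain
$$D(s)-D(0)\ge\langle\Lambda v_*,\varphi_s\rangle+\mathcal E(\varphi_s)=E(s)-E(0).$$
So $D-E$ has a minimum at $0$, and $E'(0)=D'(0)$. By (4) and (12),
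$$E'(0)=-\frac12\int T(u_*):\nabla Y\,dz=\frac12\int P_\Sigma:\nabla Y\,d\mu=\frac12\int_\Sigma\operatorname{div}_\Sigma X\,d\mu .$$

## 6. Dimension one: proof of (vii)

Let $n=1$. The set $\Sigma$ is finite because $\mathcal H^0(\Sigma)<\infty$. Write $v=v_*$ and $u=u_*$. We show that $v$ is smooth near an arbitrary point of $\omega$, which we take to be $0$. Fix $r$ with $\overline{D_r}\subset\omega$.

**A stream function.** Write $p\wedge q=(p^iq^j-p^jq^i)_{i<j}$, so that $|p\wedge q|^2+(p\cdot q)^2=|p|^2|q|^2$. By (1) and (9),
$$\int_{B_r^+}(u^i\nabla u^j-u^j\nabla u^i)\cdot\nabla\Psi=0\qquad\text{for all }\Psi\in C_c^\infty(B_r).$$
Thus $u\wedge\nabla u$, extended by zero to the lower half-disc, is divergence free in $B_r$. It therefore equals $(-\partial_t\beta,\partial_x\beta)$ for some $\beta\in H^1(B_r)$. The function $\beta$ is constant in the lower half-disc, and we take the constant to be $0$.

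Put $H=1-|u|^2\ge0$. Then $Z=(H,\beta)$ lies in $H^1(B_r^+)$, has zero trace on $D_r$, and is smooth in $B_r^+$. Direct computation gives
$$\Delta H=-2|\nabla u|^2,\qquad|\Delta\beta|=2|\partial_xu\wedge\partial_tu|\le|\nabla u|^2,\qquad\tfrac14|\nabla H|^2+|\nabla\beta|^2=(1-H)|\nabla u|^2.\tag{13}$$
In particular, $|\nabla Z|\le2|\nabla u|$.

**Continuity at the boundary.** The following estimate is in the spirit of [Sche, Lemma 3.1]. For $|x|<r/2$ and $0<t<r/4$, let $a=\|\nabla u\|_{L^2(B_{2t}^+(x))}$, and let $B'$ be the disc with centre $(x,t)$ and radius $t/2$.

Since $u$ is harmonic, $|\nabla u|\le Ca/t$ on $B'$. So the oscillation of $Z$ on $B'$ is at most $Ca$. Poincaré's inequality for functions vanishing on $D_{2t}(x)$ gives $\|Z\|_{L^2(B_{2t}^+(x))}\le Cta$. So the mean of $|Z|$ on $B'$ is also at most $Ca$. Therefore
$$|Z(x,t)|\le C\|\nabla u\|_{L^2(B_{2t}^+(x))}.$$
The right side tends to $0$ as $t\to0$, uniformly in $x$. We can thus choose $s>0$ such that $Z$ is continuous on $\overline{B_s^+}$, vanishes on $\overline{D_s}$, and satisfies $|Z|\le\frac14$ in $B_s^+$.

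**A subharmonic function.** Define
$$G=H+H^2+4|\beta|^2 .$$
By (13), in $B_s^+$,
$$\Delta G=-(2+4H)|\nabla u|^2+2|\nabla H|^2+8|\nabla\beta|^2+8\beta\cdot\Delta\beta\ \ge\ (6-12H-8|\beta|)\,|\nabla u|^2\ \ge\ 0 .$$
So $G$ lies below the harmonic function in $B_s^+$ with the same boundary values. That function vanishes on $D_s$ and extends harmonically by odd reflection. Hence
$$H(x,t)\le G(x,t)\le Ct\qquad\text{in }B_{s/2}^+ .$$

**Conclusion.** Since $|v|=1$ a.e. on $\mathbb R$, the Poisson formula gives
$$\frac{H(x,t)}t=\gamma\int_{\mathbb R}\frac{|v(y)-u(x,t)|^2}{|x-y|^2+t^2}\,dy .$$
For a.e. $x$ we have $u(x,t)\to v(x)$ as $t\to0$. Fatou's lemma then yields $2Q(v)\le C$ a.e. in $D_{s/2}$.

By (11), $\Lambda v=Q(v)v$ in $\omega$, so (T2) gives $v\in C^{0,1-}(D_{s/2})$. Whenever $v\in C^{\ell,1-}(D_{s/2})$, Lemma 1 puts $Q(v)v$ in the same class, and (T2) gives $v\in C^{\ell+1,1-}(D_{s/2})$. Hence $v$ is smooth near $0$. This proves (vii) and completes the proof of the theorem. ∎

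## References

[A] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AS] L. Ambrosio, H. M. Soner, *A measure-theoretic approach to higher codimension mean curvature flows*, Ann. Scuola Norm. Sup. Pisa 25 (1997), 27–49.

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Asymptotics for the minimization of a Ginzburg–Landau functional*, Calc. Var. Partial Differential Equations 1 (1993), 123–148.

[BC] M. Badran, G. Cozzi, *Uniform small energy regularity for fractional geometric problems*, arXiv:2605.06128.

[C] Y. Chen, *The weak solutions to the evolution problems of harmonic maps*, Math. Z. 201 (1989), 69–74.

[CSM] X. Cabré, J. Solà-Morales, *Layer solutions in a half-space for boundary reactions*, Comm. Pure Appl. Math. 58 (2005), 1678–1732.

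[DR] F. Da Lio, T. Rivière, *Three-term commutator estimates and the regularity of 1/2-harmonic maps into spheres*, Anal. PDE 4 (2011), 149–190.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HSSW] A. Hyder, A. Segatti, Y. Sire, C. Wang, *Partial regularity of the heat flow of half-harmonic maps and applications to harmonic maps with free boundary*, arXiv:2111.14171.

[LP] P. Laurain, R. Petrides, *Regularity and quantification for harmonic maps with free boundary*, arXiv:1506.00926.

[MaS] K. Mazowiecka, A. Schikorra, *Fractional div-curl quantities and applications to nonlocal geometric equations*, arXiv:1703.00231.

[MPS] V. Millot, M. Pegon, A. Schikorra, *Partial regularity for fractional harmonic maps into spheres*, arXiv:1909.11466.

[MS] V. Millot, Y. Sire, *On a fractional Ginzburg–Landau equation and 1/2-harmonic maps into spheres*, Arch. Ration. Mech. Anal. 215 (2015), 125–210; arXiv:1307.7015.

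[P] D. Preiss, *Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities*, Ann. of Math. 125 (1987), 537–643.

[Sche] C. Scheven, *Partial regularity for stationary harmonic maps at a free boundary*, Math. Z. 253 (2006), 135–157.

[Scho] R. Schoen, *Analytic aspects of the harmonic map problem*, in Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 321–358.

[Sh] J. Shatah, *Weak solutions and development of singularities of the SU(2) σ-model*, Comm. Pure Appl. Math. 41 (1988), 459–469.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
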